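# Invariant states in inclined layer convection: infinite networks of heteroclinic connections

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider convection between two rigid isothermal walls inclined at an angle $\gamma$. Simulations of this flow have found short sequences of dynamical connections between invariant states, and have suggested that a network of such connections supports chaos. We prove that infinite networks exist in the untruncated three-dimensional Oberbeck–Boussinesq equations. Take any Prandtl number outside a finite set and any $\gamma\in(0^\circ,90^\circ)$ outside a discrete set. Then, for an open set of Rayleigh numbers and period lattices with $\mathrm{Ra}\cos\gamma<2250$, an invariant manifold carries a Lorenz attractor. It contains infinitely many periodic orbits, each joined to every other by a heteroclinic connection and each reachable from arbitrarily small perturbations of the laminar flow. For every Prandtl number and all small $\gamma>0$, the network can be chosen to be attracting. In that regime we also prove the existence of an attracting robust heteroclinic cycle.

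## 1. Introduction

Tilting a fluid layer heated from below adds a shear flow to the unstable stratification. Experiments on this system, inclined layer convection (ILC), show irregular time dependence already at weak driving (Daniels, Plapp & Bodenschatz 2000). Stability analyses and simulations have traced several of its regular patterns to triads of rolls whose wavevectors sum to zero (Clever & Busse 1995; Busse & Clever 2000; Subramanian *et al.* 2016).

Reetz & Schneider (2020) described the time dependence in terms of invariant states. At $\mathrm{Pr}=1.07$ and seven pairs $(\gamma,\mathrm{Ra})$, they computed trajectories that leave the laminar flow, pass a state of straight rolls, and end on an equilibrium, a periodic orbit or a robust heteroclinic cycle. They inferred heteroclinic connections from these finite-time trajectories, and proposed that a network of connections may support the observed chaos. Reetz, Subramanian & Schneider (2020) and Zheng, Tuckerman & Schneider (2024) computed further states and bifurcations. All of these results are numerical.

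Proofs of chaos are available for other flows. Vakulenko (2019) obtains strange attractors in Boussinesq convection by designing the temperature profile and a spatially varying gravity. Cadiot (2026) gives a computer-assisted proof of a homoclinic tangle in Kolmogorov flow. Neither result applies to ILC, where only three control parameters and the spatial periods can be chosen.

Here we prove that ILC with no-slip walls has an infinite network of exact heteroclinic connections at almost every inclination below the vertical. Its trajectories start like those of Reetz & Schneider, from laminar flow to rolls, but can then be continued in infinitely many ways.

The proof reduces a resonant triad to the Shimizu–Morioka system. The role of this system as a normal form is due to Shil'nikov, Shil'nikov & Turaev (1993), and its Lorenz attractor was established by Capiński, Turaev & Zgliczyński (2018). The main task is to show that ILC has a non-degenerate triad, although the coupling coefficients are not known explicitly. We evaluate the coupling for equilateral triads of short wavelength. We then continue it analytically through a fold of the neutral surface to flat triads, which correspond to steep inclinations.

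Section 2 sets out the equations and Section 3 the reduction. The main theorems are stated and proved in Section 4 and discussed in Section 5. Two estimates are given in the appendices.

## 2. Governing equations

### 2.1. Laminar base flow

Length is measured in units of the layer thickness, time in thermal diffusion times, and temperature in units of the imposed difference. Put

$$s=\tan\gamma,\qquad R=\mathrm{Ra}\cos\gamma,\qquad P=1/\mathrm{Pr},\qquad V(z)=\tfrac16\left(z^3-\tfrac14z\right).$$

The laminar state has velocity $sRV\boldsymbol e_x$ and temperature $-z$. Deviations from it obey

$$\begin{aligned}
P\left[\partial_t\boldsymbol u+\boldsymbol u\cdot\nabla\boldsymbol u+sR(V\partial_x\boldsymbol u+wV'\boldsymbol e_x)\right]&=-\nabla p+\nabla^2\boldsymbol u+R\theta(\boldsymbol e_z+s\boldsymbol e_x),\\
\partial_t\theta+\boldsymbol u\cdot\nabla\theta+sRV\partial_x\theta&=\nabla^2\theta+w,\qquad \nabla\cdot\boldsymbol u=0,
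\end{aligned}\tag{2.1}$$

where $w=\boldsymbol u\cdot\boldsymbol e_z$, and $\boldsymbol u=0$, $\theta=0$ at $z=\pm\frac12$.

All fields, including $p$, are periodic on a lattice in the $(x,y)$-plane. We specify the lattice by two generators $\boldsymbol k_2,\boldsymbol k_3$ of its wavevectors. Generators with rational components are dense, and they give fields that are also periodic in a rectangular box.

### 2.2. Symmetries

Equations (2.1) are equivariant under wall-parallel translations and under the inversion

$$\pi_{xyz}:(\boldsymbol u,\theta)(\boldsymbol x)\mapsto-(\boldsymbol u,\theta)(-\boldsymbol x).$$

The reflection $\pi_y$ in $y$ is a symmetry whenever it preserves the lattice. More generally, rotations and reflections of the plane are symmetries if they act on both the lattice and the tilt vector $s\boldsymbol e_x$. Reflection in the midplane, with $w$ and $\theta$ changing sign, replaces $s$ by $-s$.

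### 2.3. Neutral modes

Consider a mode proportional to $e^{\mu t+i\boldsymbol k\cdot\boldsymbol x}$, and put $\kappa=|\boldsymbol k|>0$ and $\sigma=sk_x$. Its wall-parallel velocity is $i\boldsymbol kw'/\kappa^2+v\boldsymbol n$, with $\boldsymbol n=\boldsymbol e_z\times\boldsymbol k/\kappa$. Let $A=\kappa^2-\partial_z^2$ with Dirichlet conditions, and let $B=(\kappa^2-\partial_z^2)^2$ with clamped conditions. Then

$$\begin{aligned}
P\mu Aw&=-Bw+R\kappa^2\theta+i\sigma R\left[\theta'-P(VA+z)w\right],\\
\mu\theta&=-A\theta+w-i\sigma RV\theta,\\
P\mu v&=-Av-i\sigma RPVv+sRn_x(\theta-PV'w).
\end{aligned}\tag{2.2}$$

Modes with $w=\theta=0$ decay, as do modes with $\boldsymbol k=0$. Stability therefore depends on the inclination only through $\sigma$ (Gershuni & Zhukhovitskii 1969). By the inversion symmetry, the spectrum at each $\boldsymbol k$ is invariant under complex conjugation.

At $\sigma=0$ we have the self-adjoint Rayleigh–Bénard problem. Its threshold $R_0(\kappa)$ is given by

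$$\kappa^2R_0=\min_{w,\theta}\frac{\langle Bw,w\rangle\langle A\theta,\theta\rangle}{\langle w,\theta\rangle^2},$$

with products and norms taken in $L^2(-\frac12,\frac12)$. We use the following classical facts (Yudovich 1966; Rabinowitz 1968). All modes decay for $R<R_0$. At $R=R_0$ one simple eigenvalue crosses zero transversally, its components $w,\theta$ are even and positive, and the other eigenvalues are negative. In particular $R_0$ is analytic.

Clamped functions satisfy the standard beam inequalities

$$\|f''\|^2\ge500\|f\|^2,\qquad \|f''\|^2\ge4\pi^2\|f'\|^2,\qquad \|f''\|^2\ge3800\|f\|^2\ \ (f\text{ odd}).\tag{2.3}$$

The first of these, and the trial functions $w=(1-4z^2)^2$, $\theta=1-4z^2$, give

$$(\kappa^2+\pi^2)(500+2\pi^2\kappa^2+\kappa^4)\le\kappa^2R_0\le\tfrac{28}{27}(\kappa^2+10)(504+24\kappa^2+\kappa^4).\tag{2.4}$$

Hence $R_0\to\infty$ as $\kappa\to0$ or $\infty$. Both bounds on $R_0$ are convex in $\kappa^2$, and evaluating them yields

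$$R_0<2236\quad(2\le\kappa\le4),\qquad R_0>2250\quad(\kappa\ge5).\tag{2.5}$$

For small $\sigma$, uniformly on compact sets of $\kappa$, the leading eigenvalue stays simple and real, and it is even in $\sigma$. It vanishes on an analytic neutral surface

$$R=\mathcal R(\kappa,\sigma)=R_0(\kappa)+\rho(\kappa,P)\,\sigma^2+O(\sigma^4).\tag{2.6}$$

At $\mu=0$, the parameter $P$ enters the first two equations of (2.2) only through $\sigma P$. So $\rho$ is a polynomial in $P$ of degree at most two.

**Lemma 1.** *For $0<\kappa\le5$, $\rho(\kappa,0)>0$.*

The proof is in Appendix A. Call $\mathrm{Pr}$ *exceptional* if $\rho$ vanishes at some stationary point of $R_0$ with $R_0\le2250$. There are finitely many such points. By (2.5) and Lemma 1, there are only finitely many exceptional Prandtl numbers.

## 3. Analytical approach

### 3.1. Resonant triads

Put $\boldsymbol k_1=-\boldsymbol k_2-\boldsymbol k_3$. We call the triad *neutral* if $R=\mathcal R(\kappa_j,\sigma_j)$ for $j=1,2,3$, with the $\sigma_j$ in the range of (2.6). We call it *isolated* if, at every lattice wavevector other than $\pm\boldsymbol k_j$, no two eigenvalues (equal or distinct) sum to zero. By conjugation symmetry, isolation excludes further eigenvalues on the imaginary axis.

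**Lemma 2.** *Isolation is an open condition. If one member of a connected analytic arc of neutral triads is isolated, then so are all members outside a discrete subset.*

*Proof.* The energy estimate for the linearisation of (2.1) gives $\operatorname{Re}\mu\le C_1-C_2|\boldsymbol k|^2$, locally uniformly in the parameters. Only finitely many wavevectors therefore matter locally.

At each of them the operator is sectorial with compact resolvent. Choose $C>C_1$ with no eigenvalue on $\operatorname{Re}\mu=-C$. Form the product of $\mu+\mu'$ over all pairs among the finitely many eigenvalues with real part above $-C$. This product is analytic in the parameters, and it vanishes exactly when two eigenvalues sum to zero.

The non-isolated triads thus form, locally, the zero set of an analytic function. On a connected arc such a set is either discrete or the whole arc. ∎

Near an isolated neutral triad, let $\mu_j$ and $\phi_j(z)e^{i\boldsymbol k_j\cdot\boldsymbol x}$ be the critical eigenvalues and eigenfunctions, normalised by $\theta_j(0)=1$. Then $\phi_j(-z)=\overline{\phi_j(z)}$. Write the critical part of the flow as

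$$\sum_{j=1}^3 ia_j\phi_je^{i\boldsymbol k_j\cdot\boldsymbol x}+\text{c.c.}$$

Inversion acts by $a_j\mapsto\bar a_j$. Translations multiply the $a_j$ by three phase factors with product one.

We apply the centre manifold theorem (Henry 1981, ch. 6; Haragus & Iooss 2011, chs 2–3), after mapping the varying period cell linearly onto a fixed one. It gives a locally invariant, symmetric manifold with coordinates $a\in\mathbb C^3$, of any prescribed finite smoothness in $a$ and the parameters. If all other modes decay, a small compact invariant set that is asymptotically stable within the manifold is asymptotically stable for (2.1).

By symmetry, the exact flow on the manifold has the form

$$\dot a_1=\mu_1a_1+c_1\bar a_2\bar a_3-a_1\left(g|a_1|^2+h_2|a_2|^2+h_3|a_3|^2\right)+O(|a|^4),\tag{3.1}$$

with cyclic analogues for $a_2$ and $a_3$. All coefficients are real.

Let $[\cdot,\cdot]$ be the bilinear pairing given by the volume average of $P\boldsymbol u\cdot\tilde{\boldsymbol u}+R\theta\tilde\theta$, and let $\phi_1^\dagger$ be the adjoint mode. With the Fourier factors understood, projection of the advection term gives

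$$ic_1[\phi_1^\dagger,\phi_1]=[\phi_1^\dagger,\ \bar{\boldsymbol u}_2\cdot\nabla\bar\phi_3+\bar{\boldsymbol u}_3\cdot\nabla\bar\phi_2].\tag{3.2}$$

This defines the $c_j$ as analytic functions of $(\boldsymbol k_2,\boldsymbol k_3,R,s)$ near any neutral triad, isolated or not.

**Lemma 3.** *The following hold for every $\mathrm{Pr}>0$.*

1. *$c_j=s\tilde c_j$ with $\tilde c_j$ analytic. For an equilateral neutral triad of side $\kappa$ at $s=0$, $\tilde c_j=b(\kappa)k_{jx}$.*
2. *The analytic function $b$ has only isolated zeros in $(0,\infty)$.*
3. *If $\boldsymbol k_1=(0,\kappa_1)$ and $\boldsymbol k_{2,3}=(\pm q,-\kappa_1/2)$, then $c_1=0$ and $c_3=-c_2$.*
4. *At an isolated neutral triad with $\sigma_1=0$ and $R\le2250$, $g>0$.*

*Proof.* (1) Midplane reflection sends $(a,s)$ to $(-a,-s)$, so $c_j$ is odd in $s$. Its linear part is the scalar product of the tilt vector with some vector. Reflection about the line of $\boldsymbol k_j$ preserves an equilateral triad, so this vector is a multiple of $\boldsymbol k_j$. By rotation, the multiple depends neither on $j$ nor on the orientation.

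(2) Appendix B shows that $b\ne0$ for large $\kappa$.

(3) Reflection in $x$ exchanges modes 2 and 3 and reverses $s$. Hence $c_1(s)=c_1(-s)$ and $c_3(s)=c_2(-s)$. Now use oddness in $s$.

(4) This is the classical argument for supercriticality (Yudovich 1967). When $\sigma_1=0$, the velocity along the roll axis is passive, so $g$ has its value for the horizontal layer. Let $\Phi$ be the real neutral roll of that layer, $L$ the linear operator, and $N$ the solenoidal part of $\boldsymbol u_\Phi\cdot\nabla\Phi$. The second-order field is $\Phi_2=L^{-1}N$. Advection is skew, so $-g$ is a positive multiple of

$$-[\Phi,\ \boldsymbol u_\Phi\cdot\nabla\Phi_2+\boldsymbol u_{\Phi_2}\cdot\nabla\Phi]=[N,L^{-1}N].$$

The $w$ and $\theta$ components of $N$ are odd in $z$. Such fields have threshold at least $\min_\kappa(\kappa^2+4\pi^2)^3/\kappa^2=108\pi^4>R$, so $L$ is negative definite on them. Finally $N\neq0$, because the wall-parallel mean of its temperature component is a non-zero multiple of $(w\theta)'$. ∎

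### 3.2. Lorenz networks

Capiński *et al.* (2018, Theorem 3) proved that, for an open set of $\alpha,\lambda>0$, the Shimizu–Morioka system

$$X'=Y,\qquad Y'=(1-Z)X-\lambda Y,\qquad Z'=-\alpha Z+|X|^2\tag{3.3}$$

has a Lorenz attractor in $\mathbb R^3$ in the sense of Afraimovich, Bykov & Shil'nikov (1982). We fix such a pair $\alpha,\lambda$. The following properties hold, and they persist under small smooth perturbations (see §1 of Capiński *et al.*).

- A bounded open region $\mathcal D$, symmetric under $(X,Y)\mapsto-(X,Y)$, contains the saddle $O$ at the origin. Some time-$T$ map sends its closure into $\mathcal D$.
- Every orbit in $\mathcal D$ tends to $O$ or meets a cross-section. The return map has a contracting invariant foliation. Its quotient is a uniformly expanding interval map, whose single discontinuity corresponds to the stable manifold of $O$.
- The attractor contains $O$ and is the limit of nested transitive hyperbolic sets $H_1\subset H_2\subset\cdots$. Each is a suspension of a finite Markov chain with positive entropy.

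**Definition.** ILC has a *Lorenz network* if a three-dimensional locally invariant manifold of (2.1) contains such a region $\mathcal D$, the saddle $O$ is a state of straight rolls, and the manifold contains a heteroclinic connection from the laminar state to $O$. The network is *attracting* if the translates of the maximal invariant set in $\mathcal D$ form an asymptotically stable set among all flows with the given periods.

**Lemma 4.** *In a Lorenz network, each $H_n$ contains infinitely many periodic orbits, and there is a heteroclinic connection from each of them to every other. Given any trajectory in $H_n$, there are solutions that start arbitrarily near the laminar state, pass arbitrarily near $O$, and converge to that trajectory up to a time shift.*

*Proof.* The first statement holds in any transitive Markov chain of positive entropy, since two periodic words can be joined by a finite word.

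For the second, follow the connection to $O$. Every neighbourhood of the laminar state contains an open set that passes as near $O$ as we wish and then meets the cross-section in an open set. Its projection along the foliation contains an interval. By expansion, some iterate of this interval contains the discontinuity in its interior.

Since the hyperbolic sets accumulate on $O$, that iterate meets the projection of $H_m$ in a non-empty relatively open set, for some $m\ge n$. By transitivity, the points whose symbol sequences end in the prescribed one are dense in $H_m$. So one of our solutions lies on the contracting leaf of such a point. ∎

### 3.3. Reduction of a triad to the Shimizu–Morioka system

**Proposition 5.** *Suppose that an isolated neutral triad satisfies*

$$g>0,\qquad c_1\ne0,\qquad c_2c_3<0,\qquad \operatorname{rank}\frac{\partial(\mu_1,\mu_2,\mu_3)}{\partial(\boldsymbol k_2,\boldsymbol k_3)}=3.$$

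*Then, at the same $\gamma$ and $\mathrm{Pr}$, ILC has a Lorenz network on a non-empty open set of $(R,\boldsymbol k_2,\boldsymbol k_3)$ arbitrarily close to the triad. If all other lattice modes decay, the network is attracting.*

*Proof.* **Step 1: removal of a phase.** For $a_1\ne0$ put $r=|a_1|$ and $\xi=(a_2,\ \bar a_3\bar a_1/r)\in\mathbb C^2$. These variables obey a closed system, equivariant under $\xi\mapsto e^{i\vartheta}\xi$ and $\xi\mapsto\bar\xi$. By (3.1),

$$\dot r=f(r)+c_1\operatorname{Re}(\bar\xi_1\xi_2)+O(r|\xi|^2+|\xi|^4),\qquad \dot\xi=K(r)\xi+O(|\xi|^3/r),\tag{3.4}$$

where $K$ is real and

$$f(r)=\mu_1r-gr^3+O(r^5),\qquad K(r)=\begin{pmatrix}\mu_2&c_2r\\c_3r&\mu_3\end{pmatrix}+O(r^2).$$

The remainders are smooth Taylor remainders, apart from a factor $1/r$ that comes from the rotation of $\arg a_1$.

**Step 2: choice of parameters.** By the rank condition we may use the $\mu_j$ as parameters. For small $\delta>0$ put $\omega=-f'(\delta)/\alpha$, and require

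$$f(\delta)=0,\qquad \operatorname{tr}K(\delta)=-\lambda\omega,\qquad \det K(\delta)=-\omega^2.\tag{3.5}$$

Write $\mu_1=\delta^2\nu_1$ and $\mu_{2,3}=\delta\nu_{2,3}$, and divide the three equations by $\delta^3,\delta,\delta^2$. At $\delta=0$ they become

$$\nu_1=g,\qquad \nu_2+\nu_3=0,\qquad \nu_2\nu_3=c_2c_3.$$

There are two non-degenerate solutions, with $\nu_2=\pm\sqrt{-c_2c_3}$. Take the one for which $\eta=-\nu_2/c_2$ satisfies $c_1\eta>0$. The implicit function theorem then solves (3.5), with $\omega\sim2g\delta^2/\alpha$.

**Step 3: rescaling.** Write $K=K(\delta)$ and set

$$\xi_1=mX,\qquad (K\xi)_1=m\omega Y,\qquad r=\delta+nZ,\qquad t'=\omega t,$$

$$n=\frac{\omega^2}{-2c_2c_3\delta}\asymp\delta^3,\qquad m^2=\frac{n\omega}{c_1\eta}\asymp\delta^5.$$

On bounded sets of $(X,Y,Z)$ we have $\xi_2=m(\eta X+O(\delta))$. The Cayley–Hamilton theorem gives $K^2=\omega^2-\lambda\omega K$. Also

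$$(KK'(\delta)\xi)_1=m\delta\left[(\nu_2c_2\eta+c_2c_3)X+O(\delta)\right]=m\delta\left[2c_2c_3X+O(\delta)\right].$$

Substituting in (3.4), we obtain

$$\begin{aligned}
X'&=Y+O\!\left(n/\omega+m^2/(\delta\omega)\right),\\
Y'&=X-\lambda Y+\frac{2c_2c_3\delta n}{\omega^2}XZ+O(\delta+m^2/\omega^2),\\
Z'&=-\alpha Z+\frac{c_1\eta m^2}{n\omega}|X|^2+O(\delta).
\end{aligned}$$

This is (3.3) on $\mathbb C^2\times\mathbb R$, with an error $O(\delta)$ in any prescribed finite number of derivatives.

The subspace of real $X,Y$ is exactly invariant, because it is fixed by inversion. For small $\delta$ it therefore carries a Lorenz attractor. The saddle is $a=(\delta,0,0)$, a state of straight rolls. Since $f>0$ on $(0,\delta)$, the real $a_1$-axis connects the laminar state to it. All of this persists under small changes of the parameters.

**Step 4: attraction.** Put $J=\operatorname{Im}(\bar XY)$. The set $J=0$ consists of the phase rotations of the real subspace. We have $J'=-\lambda J+E$, where $E$ is $O(\delta)$ in $C^2$, invariant under phase rotation, and odd under conjugation.

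If $|X|\ge|Y|$, rotate so that $X\ge0$. Then $E$ vanishes at $\operatorname{Im}Y=0$, and its $(X,Y)$-gradient vanishes at $X=Y=0$. Hence $|E|\le C\delta X|\operatorname{Im}Y|=C\delta|J|$. The case $|Y|\ge|X|$ is the same. So $J$ decays exponentially on bounded sets.

Take a bounded open set $\mathcal U$ which meets $J=0$ in the phase rotations of $\mathcal D$, and whose closure meets it in those of $\overline{\mathcal D}$. By compactness, for small $J_0$ the time-$T$ map sends the closure of $\mathcal U\cap\{|J|<J_0\}$ into that set. Its maximal invariant set is asymptotically stable and lies in $J=0$. If the other lattice modes decay, this stability carries over to (2.1). ∎

## 4. Transitions along heteroclinic connections

Let $\mathrm{Ra}_c=\min R_0\approx1708$ be the threshold of the horizontal layer.

**Theorem A (finite inclination).** *Let $\mathrm{Pr}>0$ lie outside the finite exceptional set of §2.3. There is a set of angles, with no accumulation point except possibly $90^\circ$, such that for every other $\gamma\in(0^\circ,90^\circ)$ ILC has a Lorenz network on a non-empty open set of Rayleigh numbers and period lattices with $\mathrm{Ra}\cos\gamma<2250$.*

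**Theorem B (small inclination).** *For every $\mathrm{Pr}>0$ and $\epsilon_0>0$ there is $\gamma_0>0$ such that the following hold for each $\gamma\in(0,\gamma_0)$, with $|\mathrm{Ra}/\mathrm{Ra}_c-1|<\epsilon_0$.*

*(a) On a non-empty open set of Rayleigh numbers and period lattices, ILC has an attracting Lorenz network.*

*(b) On a non-empty open set of $(\mathrm{Ra},L_x,L_y)$, ILC has a robust heteroclinic cycle between transverse rolls and their translate by half a wavelength. The translates of the cycle form an asymptotically stable set among flows that have periods $L_x,L_y$ and are invariant under the shift $(L_x/2,L_y/2)$.*

Both proofs start from equilateral neutral triads at $s=0$. Call $\kappa$ *good* if $b(\kappa)\ne0$, $R_0'(\kappa)\ne0$, and the triad of side $\kappa$ is isolated.

Let $\kappa_c$ be the largest global minimiser of $R_0$. For the triad of side $\kappa_c$, all other non-zero lattice wavevectors have length at least $\sqrt3\kappa_c$, so their modes decay. By Lemmas 2 and 3, all $\kappa$ outside a discrete subset of $(0,\infty)$ are good.

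Near an equilateral triad we use the lengths $\kappa_j$ and the direction of $\boldsymbol k_1$ as coordinates. At $s=0$ and fixed $R$, the eigenvalue $\mu_j$ depends only on $\kappa_j$. At a good triad,

$$\partial\mu_j/\partial\kappa_j\ne0.\tag{4.1}$$

### 4.1. Transitions with a chaotic attractor

*Proof of Theorem B(a).* Choose a good $\kappa_0$ so close to $\kappa_c$ that all other lattice modes still decay, and fix $R=R_0(\kappa_0)$. This is as close to $\mathrm{Ra}_c$ as we wish. Orient $\boldsymbol k_1$ slightly off the $y$-axis, so that $k_{1x}\ne0$ and $k_{2x}k_{3x}<0$.

By (4.1), for every small $s$ the three lengths can be adjusted to keep the triad neutral. Lemma 3 and continuity give $g>0$ and $c_j=s\,(b(\kappa_0)k_{jx}+o(1))$. So Proposition 5 applies for all small $s>0$, with all other modes decaying. ∎

### 4.2. Transitions with a heteroclinic attractor

The mechanism here is the 1:2 resonance of Armbruster, Guckenheimer & Holmes (1988) and Proctor & Jones (1988). It requires two quadratic coefficients of opposite sign, which Lemma 3 supplies for ILC.

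*Proof of Theorem B(b).* Repeat the preceding construction with $\boldsymbol k_1=(\kappa_1,0)$ and $\boldsymbol k_{2,3}=(-\kappa_1/2,\pm l)$. This is the lattice in the statement, with $L_x=4\pi/\kappa_1$ and $L_y=2\pi/l$.

The reflection $\pi_y$ exchanges $a_2$ and $a_3$, so $\mu_2=\mu_3$ and $c_2=c_3$. Lemma 3 gives $c_1c_2<0$ for small $s>0$. Replacing $a$ by $-a$ if necessary, we assume $c_2>0>c_1$. By (4.1), we can choose $\kappa_1$ and $l$ so that $f(\delta)=0$ and $\mu_2=-c_2\delta/4$.

**Existence.** The plane $\Sigma$ on which $a_1$ and $a_2=a_3$ are real is fixed by $\pi_y$ and $\pi_{xyz}$. With $a_1=\delta X$, $a_2=\delta Y$ and $t'=\delta t$, its flow is

$$X'=\delta X(1-X^2)(g+O(\delta))+Y^2(c_1+O(\delta)),\qquad Y'=Y\left(c_2(X-\tfrac14)+O(\delta)\right).$$

At $\delta=0$ the quantity $c_2(X-\frac14)^2+|c_1|Y^2$ is conserved. The strong unstable manifold of $(1,0)$ is then an ellipse ending at $(-\frac12,0)$. It depends continuously on $\delta\ge0$, so for small $\delta$ it comes arbitrarily close to that point.

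In the strip $-2\le X\le-\frac14$, $Y$ decays at a rate bounded below uniformly in $\delta$. The orbit cannot leave through $X=-\frac14$, where $X'<0$. It cannot reach $X=-2$, because $X'\ge-CY^2$ for $X<-1$ and $\int Y^2dt'$ is small. It therefore converges to $(-1,0)$, the only invariant set on the axis in this strip.

This point is a sink in $\Sigma$, so the connection is robust. Translation by $L_x/4$ reverses $a_1$ and gives the return connection.

**Stability.** We follow the eigenvalue argument of Krupa & Melbourne (1995). Fix $\delta$ and put $\xi_\pm=\xi_1\pm\xi_2$ in (3.4). The sets $\xi_-=0$ and $\xi_+=0$ are invariant, since they consist of the translates of the halves $X>0$ and $X<0$ of $\Sigma$.

Near the rolls the radial direction contracts, $|\xi_+|$ grows at a rate close to $\frac34c_2\delta$, and $|\xi_-|$ decays at a rate close to $\frac54c_2\delta$. An orbit that arrives near the incoming connection with $|\xi_+|=\Delta$ therefore leaves with $|\xi_-|\le C\Delta^{3/2}$. As $\Delta\to0$ its passage time diverges, so its exit point tends to the unstable manifold of the rolls.

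The next excursion takes bounded time. It multiplies the distance from the translates of $\Sigma$ by a bounded factor, so the orbit returns with $|\xi_+|\le C'\Delta^{3/2}$. Iteration proves asymptotic stability within the centre manifold, and hence for (2.1). All conditions used are open. ∎

### 4.3. Transitions at finite inclination

A large $s$ is compatible with small $\sigma_j=sk_{jx}$ if the triad is flat and nearly parallel to the $y$-axis. We therefore join an almost equilateral triad to a flat one by an analytic arc on which the $\sigma_j$ stay small.

*Proof of Theorem A.* Fix a small $\sigma>0$. For $\kappa_1<2\kappa_2$ define

$$\boldsymbol k_1=(0,\kappa_1),\quad \boldsymbol k_{2,3}=(\pm q,-\kappa_1/2),\quad q=\sqrt{\kappa_2^2-\kappa_1^2/4},\quad s=\sigma/q,\quad R=R_0(\kappa_1).\tag{4.2}$$

Then $(\sigma_1,\sigma_2,\sigma_3)=(0,\sigma,-\sigma)$. The triad is neutral exactly when

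$$G_\sigma(\kappa_1,\kappa_2):=R_0(\kappa_1)-\mathcal R(\kappa_2,\sigma)=0.$$

**Step 1: a rectangle.** For $R_1\in(2236,2250)$, let $(\kappa_-,\kappa_+)$ be the component of $\{R_0<R_1\}$ that contains $[2,4]$; see (2.5). Avoiding finitely many values of $R_1$, we can make both endpoints good. Note that $\kappa_+>2\kappa_-$.

Consider the rectangle in which $\kappa_2\in[\kappa_-,\kappa_+]$ and $\kappa_1$ ranges over a slightly larger interval, still with $R_0<2250$. On its boundary $G_0$ has exactly four zeros, all simple. In cyclic order they are

$$(\kappa_-,\kappa_-),\quad(\kappa_+,\kappa_-),\quad(\kappa_+,\kappa_+),\quad(\kappa_-,\kappa_+).\tag{4.3}$$

For small $\sigma$, the boundary zeros of $G_\sigma$ are four simple zeros near these.

**Step 2: regularity.** We claim that zero is a regular value of $G_\sigma$ in the rectangle for all small $\sigma>0$. Otherwise there are singular zeros along a sequence $\sigma\to0$. At each of them, $R_0'(\kappa_1)=0$ and $R_0'(\kappa_2)=O(\sigma^2)$.

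Along a subsequence, $\kappa_1$ is constant and $\kappa_2$ tends to a stationary point $\kappa^*$ with $R_0(\kappa^*)=R_0(\kappa_1)$. By analyticity, $|R_0'|$ is monotone on each side of $\kappa^*$ nearby. Hence

$$|R_0(\kappa_2)-R_0(\kappa^*)|\le|\kappa_2-\kappa^*|\,|R_0'(\kappa_2)|=o(\sigma^2).$$

Then $G_\sigma=0$ and (2.6) force $\rho(\kappa^*,P)=0$. This is impossible, because $\mathrm{Pr}$ is not exceptional.

**Step 3: an arc through all angles.** The zero set of $G_\sigma$ now consists of closed curves and two disjoint analytic arcs that pair the four boundary zeros. Disjoint arcs cannot pair opposite points of (4.3). So the zero near $(\kappa_+,\kappa_-)$, where $\kappa_1>2\kappa_2$, is joined to a zero near $(\kappa_-,\kappa_-)$ or $(\kappa_+,\kappa_+)$.

Start at this almost equilateral end and follow the arc up to, but excluding, its first point with $\kappa_1=2\kappa_2$. Call the resulting half-open arc $\Gamma$. Through (4.2) it is an analytic arc of neutral triads with $R<2250$. Along it, $s$ starts at a value $O(\sigma)$ and tends to infinity.

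**Step 4: non-degeneracy.** Consider three conditions on a point of $\Gamma$:

$$\text{the triad is isolated},\qquad \tilde c_2\neq0,\qquad \det\frac{\partial(\mu_1,\mu_2,\mu_3,\tilde c_1)}{\partial(\boldsymbol k_2,\boldsymbol k_3)}\ne0,\tag{4.4}$$

with derivatives taken at fixed $R$ and $s$.

As $\sigma\to0$, the starting point of $\Gamma$ approaches one of two good equilateral triads at $s=0$. There $\tilde c_2=bq\ne0$. Rotating that triad leaves the $\mu_j$ unchanged and changes $\tilde c_1=bk_{1x}$ at a non-zero rate. Together with (4.1), this shows that the determinant is non-zero.

So (4.4) holds at the start of $\Gamma$ when $\sigma$ is small. By analyticity and Lemma 2, it fails only on a discrete subset of $\Gamma$. The part of $\Gamma$ with $s$ at most any given bound is compact, so it contains finitely many failures.

**Step 5: conclusion.** At any other point of $\Gamma$, Lemma 3 gives $g>0$, $c_1=0$ and $c_2c_3=-c_2^2<0$. By the determinant condition, we can move $\boldsymbol k_2,\boldsymbol k_3$ slightly, at fixed $R$ and $s$, so that the triad stays neutral and $c_1\ne0$. Proposition 5 then applies.

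This covers every $s$ above the starting value, with finitely many exceptions in each bounded interval. Choose $\sigma$ so small that the starting value lies below $\tan\gamma_0$. Theorem B(a) covers the remaining angles. ∎

## 5. Discussion and conclusions

The transitions established here are summarised in the table.

| Prandtl number | Inclination | Driving | Transitions | Stability proved |
|---|---|---|---|---|
| all but finitely many | $(0^\circ,90^\circ)$ minus a discrete set | $\mathrm{Ra}\cos\gamma<2250$ | laminar → rolls → infinite network | within the invariant manifold |
| all | all small $\gamma>0$ | arbitrarily near $\mathrm{Ra}_c$ | laminar → rolls → infinite network | for (2.1) on the lattice |
| all | all small $\gamma>0$ | arbitrarily near $\mathrm{Ra}_c$ | transverse rolls ⇄ shifted rolls | for (2.1) on the lattice |

Theorem A goes beyond the sequences of Reetz & Schneider (2020) in three respects. The connections are exact solutions. They form an infinite recurrent network with positive topological entropy. They exist for almost every pair $(\gamma,\mathrm{Pr})$ with heating from below, at less than $1.32$ times the threshold for longitudinal rolls. The periodic orbits are three-dimensional, and the coupling that produces them vanishes in the horizontal layer.

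Several questions remain open.

- The periods and the Rayleigh number are selected by the construction, and we do not estimate the widths of their windows. We do not validate the particular trajectories of Reetz & Schneider, whose cycle involves oblique wavy rolls.
- At finite inclination other lattice modes may grow, in which case the network is of saddle type.
- We have not located the exceptional parameters. The computed neutral curve has a single stationary point, and at $\mathrm{Pr}=1.07$ the computed thresholds of longitudinal and transverse rolls separate under tilt (Subramanian *et al.* 2016, figure 2). This indicates that Step 2 of §4.3 holds at that Prandtl number, but it is not part of the proof.
- Inclinations $\gamma\ge90^\circ$ and spatially disordered states are not covered.

## Appendix A. Displacement of the neutral curve

We prove Lemma 1. Let $\kappa\le5$ and $\Lambda=\kappa^2R_0$. Let $(w,\theta)$ be the positive neutral mode at $\sigma=0$, with $\|\theta\|=1$, so that $w=\Lambda B^{-1}\theta$.

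**Resolvent on odd functions.** On odd functions, (2.3) and (2.4) give

$$\Lambda\|A^{-1}\|\|B^{-1}\|\le\frac{28}{27}\cdot\frac{\kappa^2+10}{\kappa^2+4\pi^2}\cdot\frac{504+24\kappa^2+\kappa^4}{3800+78\kappa^2+\kappa^4}\le\frac{28}{27}(0.55)(0.3)<\frac15 .$$

Thus $T=(A-\Lambda B^{-1})^{-1}=\sum_{j\ge0}(\Lambda A^{-1}B^{-1})^jA^{-1}$ exists there. It satisfies

$$T\ge A^{-1}\ \text{as a quadratic form},\qquad \|T\|\le\frac{5}{4(\kappa^2+4\pi^2)}.\tag{A1}$$

**Formula for $\rho$.** At $P=\mu=0$, equations (2.2) reduce to

$$(A-\kappa^2RB^{-1})\Theta=i\sigma R\,(-V\Theta+B^{-1}\Theta')$$

for the temperature $\Theta$. Define the odd functions

$$\psi_1=-V\theta,\qquad \psi_2=-w'/\Lambda,\qquad \psi_3=-B^{-1}\theta'.$$

To first order, $\Theta=\theta+i\sigma R_0T(\psi_1-\psi_3)$. The solvability condition at second order is

$$\frac{\kappa^2\langle B^{-1}\theta,\theta\rangle}{R_0^2}\,\rho=\langle\psi_1+\psi_2,T(\psi_1-\psi_3)\rangle=\langle\psi_1,T\psi_1\rangle+\langle\psi_2-\psi_3,T\psi_1\rangle-\langle\psi_2,T\psi_3\rangle.\tag{A2}$$

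**The middle term is non-negative.** Work on $(0,\frac12)$ and put $S=\sinh\kappa z$. Any smooth odd $h$ satisfies

$$S^2(h/S)'=-\int_0^z(\kappa^2h-h'')S\,dz.\tag{A3}$$

Suppose that $h$ is odd and clamped, with $Bh\ge0$. Applying (A3) to $Ah$ shows that $(Ah)/S$ is non-increasing. Applying it to $h$ at $z=\frac12$ gives $\int_0^{1/2}(Ah)S=0$. All partial integrals are therefore non-negative, so $h/S$ decreases to zero and $h\ge0$. Thus $B^{-1}$ preserves non-negativity. So does $A^{-1}$, by the maximum principle, and hence so does $T$.

Now take $h=\psi_2-\psi_3$. It is odd, is annihilated by $(\kappa^2-\partial_z^2)^2$, and vanishes at $\frac12$. Since $w$ is positive and clamped, $h'(\frac12)=-w''(\frac12)/\Lambda\le0$. We have $\kappa^2h-h''=CS$, and (A3) at $z=\frac12$ gives $C\ge0$. By the maximum principle $h\ge0$. Since also $\psi_1\ge0$, the claim follows.

**The first term exceeds the last.** For all $\kappa$,

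$$504+24\kappa^2+\kappa^4\le1.07\,(500+2\pi^2\kappa^2+\kappa^4).$$

Hence $\langle A\theta,\theta\rangle=\Lambda\langle B^{-1}\theta,\theta\rangle\le1.11(\kappa^2+10)$, and so $\|\theta'\|^2\le13.85$.

Decompose $\theta=\beta\sqrt2\cos\pi z+\theta_\perp$ orthogonally. As $\theta$ is even, $\pi^2+8\pi^2\|\theta_\perp\|^2\le13.85$. Thus $\|\theta_\perp\|\le0.225$ and, since $\theta>0$, $\beta\ge0.974$.

The function $F=-\sqrt2\,V\sin2\pi z$ has $\|F\|\le\max|V|=1/(72\sqrt3)$, and

$$F_1:=\langle F,\sqrt2\cos\pi z\rangle=\frac{160}{81\pi^4}-\frac4{27\pi^2}>0.00526.\tag{A4}$$

Its component orthogonal to $\cos\pi z$ therefore has norm below $0.0061$. It follows that

$$\langle\theta,F\rangle\ge(0.974)(0.00526)-(0.225)(0.0061)>0.00375.$$

Projecting $\psi_1$ on $\sin2\pi z$ and using (A1), we get

$$(\kappa^2+4\pi^2)\langle\psi_1,T\psi_1\rangle\ge\langle\theta,F\rangle^2>1.4\times10^{-5}.$$

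On the other hand, (2.3) gives $\|\psi_2\|\le1/(2\pi\sqrt{500})$ and $\|\psi_3\|\le\sqrt{13.85}/3800$. By (A1),

$$(\kappa^2+4\pi^2)\,|\langle\psi_2,T\psi_3\rangle|<0.9\times10^{-5}.$$

So (A2) is positive. ∎

## Appendix B. Triad coupling at short wavelength

We show that $b(\kappa)\ne0$ for large $\kappa$, at any fixed $P>0$. Put

$$\varepsilon=1/\kappa,\qquad \vartheta=\kappa^2\theta,\qquad \hat R=\varepsilon^4R_0,\qquad \ell=(\hat R-1)/\varepsilon^2.$$

**Neutral mode.** At $\sigma=0$ the neutral mode $\varphi=(w,\vartheta)$ is the null vector of the non-negative form

$$Q=\mathcal N-\ell\|w\|^2,\qquad \mathcal N=\varepsilon^2\|w''\|^2+2\|w'\|^2+\hat R\|\vartheta'\|^2+\hat R\varepsilon^{-2}\|w-\vartheta\|^2.$$

Testing with $w=\vartheta\in C_c^\infty$ gives $\limsup\ell\le3\pi^2$, and (2.4) gives $\ell\ge3\pi^2$. So $\ell\to3\pi^2$ and $\hat R\to1$.

In this appendix we normalise by $\|w\|^2=\frac12$, which multiplies $b$ by a positive factor. Then $\mathcal N\to3\pi^2/2$. Along any weakly convergent subsequence in $H_0^1$, $w$ and $\vartheta$ have a common non-negative limit $f$, with $\|f\|^2=\frac12$ and $\|f'\|^2\le\pi^2/2$. Hence both converge weakly in $H_0^1$, and uniformly, to $f=\cos\pi z$.

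**First-order corrections.** To first order in $\sigma$, the direct and adjoint modes are $\varphi+i\sigma R_0\chi$ and $\varphi+i\sigma R_0\chi^\dagger$, with $\chi$ and $\chi^\dagger$ odd. By (2.2), for all odd test pairs $\zeta$,

$$Q(\chi,\zeta)=\mathcal G(\varphi,\zeta),\qquad Q(\chi^\dagger,\zeta)=\mathcal G(\zeta,\varphi),$$

$$\mathcal G(\varphi,\zeta)=\langle\varepsilon^4\vartheta'-P\varepsilon^2(VA+z)w,\ \zeta_w\rangle-\hat R\langle V\vartheta,\zeta_\vartheta\rangle .$$

Since $\varepsilon\|w''\|$ is bounded, both right-hand sides have $L^2$ densities that converge to $(-PVf,-Vf)$.

Odd functions obey $\|w'\|^2\ge4\pi^2\|w\|^2$, so $Q\ge\mathcal N/2$ on odd pairs for small $\varepsilon$. Thus $\mathcal N(\chi)$ and $\mathcal N(\chi^\dagger)$ are bounded. Testing with $\zeta_w=\zeta_\vartheta\in C_c^\infty$ shows that all four components converge weakly in $H_0^1$ to the unique odd solution of

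$$3(\chi_0''+\pi^2\chi_0)=(1+P)Vf,\qquad \chi_0(\pm\tfrac12)=0.\tag{B1}$$

The direct mode also has a first-order component $v$. By (2.2), $\|v\|+\varepsilon\|v'\|=O(sR_0\varepsilon^2)$. The adjoint mode has no such component, because $v$ does not act back on $(w,\theta)$.

**Limit of the coupling.** Expand (3.2) to first order in $s$ and divide by $s\kappa R_0$. For each field that appears, let $\boldsymbol h$ be $\kappa$ times its wall-parallel velocity. Then $w$ and $\vartheta$ are bounded in $H^1$, while $\boldsymbol h$ and $\varepsilon\boldsymbol h'$ are bounded in $L^2$. In particular $\|\boldsymbol h\|_\infty=O(\varepsilon^{-1/2})$. The contribution of $v$ to $\boldsymbol h$ tends to zero in $L^2$.

The wall-parallel momentum terms in (3.2) are bounded by multiples of

$$\varepsilon^2\int|\boldsymbol h^\dagger|\left(|\boldsymbol h_2||\boldsymbol h_3|+|w_2||\boldsymbol h_3'|+|w_3||\boldsymbol h_2'|\right)dz=O(\varepsilon).$$

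Each remaining term contains one weakly convergent derivative and two uniformly convergent factors, so we may pass to the limit.

For an equilateral triad, $\boldsymbol k_2\cdot\boldsymbol k_3=-\kappa^2/2$. Apart from the contribution of $v$, the operator $\bar{\boldsymbol u}_2\cdot\nabla$ therefore acts on mode 3 as $\frac12\bar w_2'+\bar w_2\partial_z$. Put $f_j=f+i\sigma_jR_0\chi_0$. To leading order, the right-hand side of (3.2) is the first-order part of $\frac32(1+P)\int f_1(\bar f_2\bar f_3)'dz$. This equals

$$\tfrac32(1+P)\,iR_0\left[\sigma_1\!\int\chi_0(f^2)'dz-(\sigma_2+\sigma_3)\!\int f(f\chi_0)'dz\right]=\tfrac32(1+P)\,iR_0\sigma_1\!\int\chi_0ff'dz,$$

where we used $\sigma_1+\sigma_2+\sigma_3=0$. On the left of (3.2), $[\phi_1^\dagger,\phi_1]\to(1+P)/2$.

Finally, $ff'=-\frac\pi2\sin2\pi z$, and (B1) gives $9\pi^2\langle\chi_0,\sin2\pi z\rangle=(1+P)F_1/2$, with $F_1$ as in (A4). In the present normalisation, therefore,

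$$\lim_{\kappa\to\infty}\frac{b(\kappa)}{R_0(\kappa)}=3\int\chi_0ff'\,dz=-\frac{(1+P)F_1}{12\pi}\ne0 .\qquad∎$$
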